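\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Approximate minimum cuts as terminal cuts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beideman, Chandrasekaran, and Wang proved that fixing at most $\lfloor 2\alpha\rfloor+1$ vertices on each side of an $\alpha$-approximate minimum cut in a connected graph suffices to make it the \emph{unique} minimum terminal cut. We give a short, self-contained proof that rests on one inequality, checked edge by edge. The proof also lowers the bound to $\lfloor 2\alpha\rfloor$, which is best possible for every $\alpha\ge 1$.
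\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a graph on $n$ vertices with positive edge costs $c:E\to\R_+$. For $X\subseteq V$, write $\ol{X}:=V\setminus X$. An edge \emph{crosses} $X$ if exactly one of its ends lies in $X$, and $d(X)=d(\ol X)$ is the total cost of the edges that cross $X$. If $\emptyset\ne X\subsetneq V$, then $(X,\ol X)$ is a \emph{cut} of \emph{value} $d(X)$. Let $\lambda$ be the least value of a cut, so that $\lambda>0$ when $G$ is connected. Given $\alpha\ge1$, the cuts of value at most $\alpha\lambda$ are the \emph{$\alpha$-approximate minimum cuts}. For fixed $\alpha$, a connected graph has only polynomially many of them. This is known through random contraction \cite{KS96}, splitting-off \cite{NNI97}, and tree packing \cite{Kar00,CQX20}.

Beideman, Chandrasekaran, and Wang \cite{BCW23} explained this fact in terms of terminal cuts. For disjoint non-empty sets $S,T\subseteq V$, an \emph{$(S,T)$-terminal cut} is a cut $(X,\ol X)$ with $S\subseteq X$ and $T\subseteq\ol X$. It is \emph{minimum} if no $(S,T)$-terminal cut has smaller value. Their main theorem is the following statement with $\lfloor2\alpha\rfloor+1$ in place of $\lfloor2\alpha\rfloor$.

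\begin{restatable}{theorem}{thmMain}\label{thm:main}
Let $\alpha\ge1$, and let $(U,\ol U)$ be an $\alpha$-approximate minimum cut in a connected graph with positive edge costs. There are non-empty sets $S\subseteq U$ and $T\subseteq\ol U$, each with at most $\lfloor2\alpha\rfloor$ vertices, for which $(U,\ol U)$ is the unique minimum $(S,T)$-terminal cut.
\end{restatable}

The purpose of this note is to give a simpler proof. It consists of Lemma~\ref{lem:count} and Section~\ref{sec:proof}, and it uses no outside result. We first record what the sharper bound gives.

\begin{remark}\label{rem:enum}
At most $n^{2\lfloor2\alpha\rfloor}$ pairs $(S,T)$ meet the size bounds of Theorem~\ref{thm:main}. Computing one minimum terminal cut for each pair, and keeping those of value at most $\alpha\lambda$, lists all $\alpha$-approximate minimum cuts deterministically. Thus the bound $n^{4\alpha+2}$ of \cite{BCW23}, on both the number of cuts and the number of terminal cut computations, becomes $n^{4\alpha}$.
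\end{remark}

\begin{remark}\label{rem:tight}
The bound $\lfloor2\alpha\rfloor$ is optimal for every $\alpha\ge1$. For integer $\alpha$, this is shown by the cycle example in \cite{BCW23}. In general, let $q:=\lfloor2\alpha\rfloor\ge2$, and join two vertices $s$ and $t$ by $q$ internally disjoint paths $s\,a_i\,b_i\,t$ with unit edge costs. (Such parallel-path graphs were used in \cite{HW96} to exhibit many small cuts.) Here $\lambda=2$, and $U:=\{s,a_1,\ldots,a_q\}$ has $d(U)=q\le\alpha\lambda$. Moving a single $a_i$ or $b_i$ to the other side leaves the cut value unchanged. So if $(U,\ol U)$ is the unique minimum $(S,T)$-terminal cut, then $S$ contains every $a_i$ and $T$ contains every $b_i$.
\end{remark}

The closest earlier proof is that of \cite{BCW23}, and we know of no simpler one. We keep its plan: take a minimal set of terminals, find for each terminal a cheap cut showing that it is needed, and compare the private parts of these cuts with $\lambda$. In \cite{BCW23}, the private parts are bounded by an uncrossing lemma of Kamidoi, Yoshida, and Nagamochi \cite{KYN07} (see also \cite{CC20}). That lemma is proved by an induction that carries an auxiliary weighted count of edges. It requires the given cuts to be minimum terminal cuts, and it holds one terminal in reserve, which accounts for the extra $1$ in the bound. Further arguments in \cite{BCW23} verify its hypotheses using source minimal cuts, and combine two one-sided statements using submodularity.

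We replace the uncrossing lemma by an inequality that holds for \emph{arbitrary} sets and needs no induction. Because the inequality has no hypotheses to verify, we can minimize over both terminal sets at once, and the further arguments are no longer needed. For three sets, it is the submodular triple inequality, which Goemans and Ramakrishnan \cite{GR95} used for cuts of value below $4\lambda/3$. The authors of \cite{BCW23} remarked that the triple inequality did not appear to extend to more sets. It does extend, provided that the common intersection is replaced by a chain of sets.

\subsection{Preliminaries}

We need one counting lemma. Write $[p]:=\{1,\ldots,p\}$.

\begin{lemma}\label{lem:count}
Let $A_1,\ldots,A_p\subseteq V$. Let $Y_i$ be the set of vertices that lie in $A_i$ and in no $A_j$ with $j\neq i$, and let $L_k$ be the set of vertices that lie in at least $k$ of $A_1,\ldots,A_p$. Then
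\[
\sum_{i=1}^p d(Y_i)+\sum_{k=3}^p d(L_k)\ \le\ \sum_{i=1}^p d(A_i).
\]
\end{lemma}

\begin{proof}
We show that each edge $xy$ is counted at most as often on the left as on the right. Suppose that $x$ lies in $a$ of the sets $A_i$ and $y$ lies in $b$ of them, where $a\le b$.

If $b\le1$, then $xy$ crosses no $L_k$ with $k\ge3$, and it crosses $Y_i$ exactly when it crosses $A_i$. So the two counts agree.

If $b\ge2$, then $y$ lies in no $Y_i$, and the count on the left is at most $b-a$:
\begin{itemize}
\item for $a\ge2$, the edge crosses only $L_{a+1},\ldots,L_b$;
\item for $a\le1$, it crosses $a$ of the sets $Y_i$ and the $b-2$ sets $L_3,\ldots,L_b$, and $a+b-2\le b-a$.
\end{itemize}
The count on the right is at least $b-a$, since at least that many sets $A_i$ contain $y$ but not $x$.
\end{proof}

The ideas behind the lemma have precedents. Its case $p=2$ is posimodularity, and passing to the level sets $L_k$ is the standard way to uncross a family into a chain \cite{Lov83}. Reassembling the Venn regions of several cuts and comparing edge by edge is the ``proof by contraction'' method of Bao et al.\ \cite{BNO15} for holographic entropy inequalities. In that literature, the triple inequality for minimum terminal cuts is called monogamy of mutual information \cite{HHM13,CHH20}, and iterating it gives the counterpart of Lemma~\ref{lem:count} for minimum terminal cuts. Our contribution is the observation that an inequality of this form yields Theorem~\ref{thm:main} directly.

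\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We repeat the statement for convenience.

\thmMain*

\begin{proof}
Choose non-empty sets $S\subseteq U$ and $T\subseteq\ol U$, with $|S|+|T|$ as small as possible, such that $(U,\ol U)$ is the unique minimum $(S,T)$-terminal cut. A choice exists because $S=U$ and $T=\ol U$ qualify. Write $S=\{u_1,\ldots,u_p\}$. By the symmetry between $(U,S)$ and $(\ol U,T)$, it suffices to show that $p\le2\alpha$. Since $\alpha\geq 1$, we may assume that $p\ge2$.

For each $i\in[p]$, the minimality of $|S|+|T|$ gives an $(S\setminus\{u_i\},T)$-terminal cut $(\ol{A_i},A_i)\ne(U,\ol U)$ with $d(A_i)\le d(U)$. By the uniqueness of $(U,\ol U)$, this is not an $(S,T)$-terminal cut. Hence
\[
T\subseteq A_i\qquad\text{and}\qquad A_i\cap S=\{u_i\}.
\]
Thus each vertex of $T$ lies in all $p$ of these sets, and each vertex of $S$ lies in exactly one. Define $Y_i$ and $L_k$ as in Lemma~\ref{lem:count}. Each $Y_i$ contains $u_i$ and avoids $T$, so $d(Y_i)\ge\lambda$. For $3\le k\le p$, the set $L_k$ contains $T$ and avoids $S$, so $(\ol{L_k},L_k)$ is an $(S,T)$-terminal cut and $d(L_k)\ge d(U)$. Lemma~\ref{lem:count} now gives
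\[
p\lambda+(p-2)\,d(U)\ \le\ \sum_{i=1}^p d(A_i)\ \le\ p\,d(U).
\]
Therefore $p\lambda\le2d(U)\le2\alpha\lambda$. As $\lambda>0$, we conclude that $p\le2\alpha$.
\end{proof}

\section{An Open Problem}

For fixed $\alpha$, the number of $\alpha$-approximate minimum cuts in a connected graph is $O(n^{\lfloor2\alpha\rfloor})$ \cite{Kar00}; see Cong and Xu \cite{CX26} for a recent refinement. The exponent in Remark~\ref{rem:enum} is twice as large, and Remark~\ref{rem:tight} shows that the size bounds in Theorem~\ref{thm:main} cannot be lowered to close the gap. Is there a direct argument with terminal cuts that attains the exponent $\lfloor2\alpha\rfloor$, perhaps by restricting which pairs $(S,T)$ must be examined?

\end{document}
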